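\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\RR}{\mathcal R}

\begin{document}

\title{A martingale proof of large deviations estimates for
self-intersection local times in $\Z^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Asselah's large deviations estimates for the
self-intersection local times of simple random walk in dimension 3, including
the estimate on the contribution of frequently visited sites. Both upper bounds
come from one supermartingale, built on the Green potential of the walk's own
local times. Neither the trajectory nor the range is decomposed, and the only
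estimate we quote is the decay of the Green function. The proof gives the sharp
dependence on the size of the deviation. We end with an application to a walk
confined to a ball.
\end{abstract}

{\em Keywords and phrases}: self-intersection local times, random walk,
Green function, supermartingale.

{\em AMS subject classification numbers}: 60F10, 60G50, 60J55.

{\em Running head}: A martingale proof for self-intersections in $d=3$.

\section{Introduction}
Let $\{S_k,k\ge 0\}$ be simple random walk on $\Z^3$, with law $P_x$ when it
starts at $x$. Its local times and its self-intersection local times (SILT) are
\begin{equation}\label{def}
l_n(x)=\sum_{k=0}^{n-1}1\{S_k=x\}
\qquad\text{and}\qquad
\Sigma_n^2=\sum_{x\in\Z^3}l_n^2(x).
\end{equation}
We are interested in the event $\{\Sigma_n^2>ny\}$ for large $y$.

Asselah \cite{A06} proved that this deviation has speed $n^{1/3}$, and that it
is much more costly to realize it on the sites visited more than some power of
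$\log(n)$ times. His proof, like that of Asselah \& Castell \cite{ACb} in
$d\ge5$, rests on an exponential tail bound from \cite{ACa} for the time spent
in a {\it fixed} set. The sets that matter for the SILT are produced by the
walk itself. To gain independence, these authors follow Le Gall \cite{legall}
and halve the trajectory repeatedly, so that one strand visits the level sets
of another. One then has to control the volume of each level set at each
generation, and to share the deviation among all levels and generations. In
\cite{A06} this takes two separate inductions, a deviation inequality for
independent sums, and moment estimates for intersections.

Here we need no independence, because we let the potential change with time.
Let $G(x)=\sum_{k\ge0}P_0(S_k=x)$ be the Green function, set $g=G(0)\ge1$, and
look at the potential of the past, seen from the current position:
\[
U_k=\sum_{x}G(x-S_k)\,l_k(x).
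\]
The proof combines two observations.
\begin{itemize}
\item Up to a linear term, the SILT compensates the potential:
$U_k+\frac12\Sigma_k^2-(g-\frac12)k$ is a martingale.
\item As long as $k\le n$ and $\Sigma_k^2\le ny$, the Cauchy--Schwarz
inequality gives a {\it deterministic} bound $U_k\le K$, with $K$ of order
$y^{1/3}n^{2/3}$.
\end{itemize}
An increasing process whose potential is at most $K$ has exponential tails on
the scale $K$. Thus, stopping when $\Sigma_k^2$ first exceeds $ny$, we find a
cost of order $ny/K$, that is $y^{2/3}n^{1/3}$. The same computation, with
$l_k^{3/2}$ in place of $l_k$, takes care of the frequently visited sites.

\begin{proposition}\label{prop1}
There are positive constants $\underline c,\bar c$, and $y_0\ge 2$, such that
for all $y\ge y_0$ and $n>2y$,
\begin{equation}\label{main}
\exp\left(-\underline c\,y^{2/3}n^{1/3}\right)\le
P_0\left(\Sigma_n^2>ny\right)\le
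\exp\left(-\bar c\,y^{2/3}n^{1/3}\right),
\end{equation}
and, for every $L\ge1$,
\begin{equation}\label{level}
P_0\Big(\sum_{x:\ l_n(x)>L}l_n^2(x)>ny\Big)\le
\exp\left(-\bar c\,y^{4/9}L^{2/9}n^{1/3}\right).
\end{equation}
In particular, for every $\chi>0$, with
$\bar\D=\{x:\ l_n(x)>\log(n)^{\chi}\}$ and $\epsilon=2\chi/9$,
\begin{equation}\label{loglevel}
P_0\Big(\sum_{x\in\bar\D}l_n^2(x)>ny\Big)\le
\exp\left(-\bar c\,n^{1/3}\log(n)^{\epsilon}\right).
\end{equation}
\end{proposition}

\begin{remark}
This contains Proposition 1.1 of \cite{A06}, which has $y^{1/3}$ in the upper
bound of \eqref{main}, and states \eqref{loglevel} for some $\chi$. The
condition $n>2y$ only reflects the size of $\Sigma_n^2$: since
$l_n\le(n+1)/2$, all these events are empty when $n\le 2y-1$. Also, counting
the visit at time $n$ in \eqref{def} amounts to replacing $(n,y)$ by
$(n+1,ny/(n+1))$ in \eqref{main} and \eqref{level}, and affects only the
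constants.
\end{remark}

The upper bounds in \eqref{main} and \eqref{level} are the cases $q=2$ and
$q=5/2$ of one estimate.

\begin{proposition}\label{prop-q}
For each $q\in[2,3)$ there is $c_q>0$ such that, for all $n\ge1$ and
$\rho\ge24g$,
\begin{equation}\label{key}
P_0\Big(\sum_{x\in\Z^3}l_n^q(x)>n\rho^{q-1}\Big)\le
\exp\left(-c_q\,\rho^{2/3}n^{1/3}\right).
\end{equation}
\end{proposition}

Heuristically, $\rho$ is a density. A walk kept until time $n$ in a ball of
radius $r=(n/\rho)^{1/3}$ visits each site about $\rho$ times, and pays
$n/r^2=\rho^{2/3}n^{1/3}$ for it. This scenario gives the lower bound, and $r$
is also the only length scale in our proof of the upper bound.

Much has been proved since \cite{A06}, and what we claim as new is the proof,
not the estimates. For large $n$, \eqref{key} is contained in Theorem 1.1 of
Asselah \cite{A10}, proved again by halving and by a bootstrap on level sets.
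The idea of deducing \eqref{level} from an exponent $q>2$ is taken from that
paper. Exact logarithmic asymptotics, which our argument does not give, are
known in several regimes. Chen \cite[Section 8.4]{Chen} uses Le Gall's
decomposition, smoothing and compactness. In continuous time, Castell
\cite{Castell} and Laurent \cite{Laurent} use an isomorphism theorem and
Gaussian concentration, and Becker \& K\"onig \cite{BeK} use a bound on the
joint density of the local times. K\"onig \cite{Konig} surveys these
techniques, together with the method of high moments. More recently, Asselah
\& Schapira \cite{AS} estimated the volume of the level sets above $C\log(n)$
by extracting subsets of large capacity.

Our two observations have classical ancestors. The first is a lattice form of
the Tanaka formula of Rosen \cite{Rosen} and Yor \cite{Yor} for Brownian
intersections; see also Bass \& Khoshnevisan \cite{BK}. The passage from a
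bounded potential to exponential moments goes back to Khas'minskii \cite{Kh}
and Garsia \cite{Garsia}. The bootstrap of \cite{ACb,A06} already exploits the
fact that a small SILT forces small level sets. Here a stopping time does the
work of that bootstrap. We have not found this combination in the literature.

As an application, the sharp power of $y$ in \eqref{main} gives Proposition 1.3
of \cite{A06} in a few lines, and for every $\delta_0<1$. Write $|\Lambda|$ for
the cardinality of a set $\Lambda$. Let $\mathcal B(r)$ be the Euclidean ball
of $\Z^3$ with center $0$ and radius $r$, and $\sigma(r)$ the exit time from it.

\begin{proposition}\label{prop-range}
Assume that $r_n\to\infty$ and that $r_n^3/n$ is bounded. For each
$\delta_0\in(0,1)$ there is $\epsilon_0>0$ such that
\[
\lim_{n\to\infty}P_0\left(\Big|\Big\{x:\ l_n(x)>
\frac{\delta_0\,n}{|\mathcal B(r_n)|}\Big\}\Big|\ge
\epsilon_0|\mathcal B(r_n)|\ \ \bigg|\ \ \sigma(r_n)>n\right)=1.
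\]
\end{proposition}

Section~\ref{sec-main} contains the proof of Proposition~\ref{prop1}, with the
supermartingale argument in Subsection~\ref{sec-key}.
Proposition~\ref{prop-range} is derived in Section~\ref{sec-range}. The
Appendix proves the standard confinement estimate used for lower bounds.

\section{Proof of Proposition~\ref{prop1}}\label{sec-main}
Let $\F_k$ be the $\sigma$-field generated by $S_0,\dots,S_k$, and let $\|x\|$
be the sup-norm of $x\in\Z^3$. By the definition of $G$ and the Markov
property,
\begin{equation}\label{harm}
E_0\left[G(x-S_{k+1})\mid\F_k\right]=G(x-S_k)-1\{x=S_k\}.
\end{equation}
The one estimate we quote is the classical bound
(see \cite[Theorem 4.3.1]{LL})
\begin{equation}\label{green}
G(x)\le\frac{C}{1+\|x\|}\qquad\text{for all }x\in\Z^3.
\end{equation}
At most $24(1+j)^2$ sites have norm $j$. Hence, for $2\le q<3$, there is $C_q$
such that for all $r\ge1$
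\begin{equation}\label{greenq}
\Big(\sum_{\|x\|\le r}G(x)^q\Big)^{1/q}\le
C\Big(24\sum_{0\le j\le r}(1+j)^{2-q}\Big)^{1/q}\le C_q\,r^{3/q-1}.
\end{equation}

\subsection{Proof of \eqref{key}}\label{sec-key}
Since $\sum_xl_n^q(x)\le n^q$, we may assume that $\rho\le n$. Set
\[
r=(n/\rho)^{1/3}\ge1\qquad\text{and}\qquad T=n\rho^{q-1}=r^3\rho^q.
\]
For $0\le k\le n$, define
\[
A_k=\sum_xl_k^q(x),\qquad B_k=\sum_xl_k^{q-1}(x),\qquad
U_k=\sum_xG(x-S_k)\,l_k^{q-1}(x).
\]
These variables are nonnegative, take finitely many values, and vanish for
$k=0$. We have to bound $P_0(A_n>T)$. Let $\tau$ be the first $k\le n$ with
$A_k>T$, and let $\tau=n$ if there is none.

For $t\ge0$ we have $t^{q-1}\le\rho^{q-2}t+t^q/\rho$, as one sees by
considering $t\le\rho$ and $t>\rho$. Since $\sum_xl_k(x)\le n$, this gives
\begin{equation}\label{mass}
B_k\le\frac{T+A_k}{\rho}\qquad\text{for all }k\le n.
\end{equation}

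\medskip\noindent{\bf Step 1.} We compute the drift of $U_k$.
The function $l_{k+1}$ is $\F_k$-measurable, being obtained from $l_k$ by
adding $1$ at the site $S_k$. Thus, with $m=l_{k+1}(S_k)$, the increments
\[
a_k:=A_{k+1}-A_k=m^q-(m-1)^q,\qquad
b_k:=B_{k+1}-B_k=m^{q-1}-(m-1)^{q-1}
\]
are nonnegative and $\F_k$-measurable, and $a_k\le qm^{q-1}\le3m^{q-1}$.
By \eqref{harm},
\begin{equation}\label{drift}
\begin{split}
E_0[U_{k+1}\mid\F_k]&=\sum_xG(x-S_k)\,l_{k+1}^{q-1}(x)-m^{q-1}\\
&=U_k+g\,b_k-m^{q-1}\ \le\ U_k+g\,b_k-\frac{a_k}{3}.
\end{split}
\end{equation}

\medskip\noindent{\bf Step 2.} We bound $U_k$ before time $\tau$.
If $k<\tau$, then $A_k\le T$, and $B_k\le2T/\rho$ by \eqref{mass}. We use
H\"older's inequality and \eqref{greenq} for the sites with $\|x-S_k\|\le r$,
and \eqref{green} for the others. Since $T=r^3\rho^q$,
\begin{equation}\label{bound}
U_k\le C_q\,r^{3/q-1}A_k^{1-1/q}+\frac{C}{r}B_k
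\le(C_q+2C)\,r^2\rho^{q-1}=:K.
\end{equation}

\medskip\noindent{\bf Step 3.} We show that
\[
M_k=(K+U_k)\exp\left(\frac{A_k/6-gB_k}{K}\right)
\]
is a supermartingale up to time $\tau$. On $\{k<\tau\}$, we use in turn
\eqref{drift}, the inequality $1+u\le e^u$, and $K\le K+U_k\le2K$:
\[
\begin{split}
E_0[K+U_{k+1}\mid\F_k]&\le(K+U_k)\left(1+\frac{g\,b_k-a_k/3}{K+U_k}\right)\\
&\le(K+U_k)\exp\left(\frac{g\,b_k}{K}-\frac{a_k}{6K}\right).
\end{split}
\]
Multiplying by the $\F_k$-measurable factor $\exp((A_{k+1}/6-gB_{k+1})/K)$, we
get $E_0[M_{k+1}\mid\F_k]\le M_k$ on $\{k<\tau\}$. As $\tau\le n$ is a stopping
time, $E_0[M_\tau]\le M_0=K$.

On $\{A_n>T\}$ we have $A_\tau>T$. Then \eqref{mass} and $\rho\ge24g$ give
$gB_\tau\le2gA_\tau/\rho\le A_\tau/12$, so that $M_\tau\ge K\exp(T/(12K))$.
By Markov's inequality,
\[
P_0(A_n>T)\le\exp\left(-\frac{T}{12K}\right)
=\exp\left(-\frac{r\rho}{12(C_q+2C)}\right).
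\]
Since $r\rho=\rho^{2/3}n^{1/3}$, this is \eqref{key}.\qed

\subsection{Proof of the Upper Bounds in \eqref{main}--\eqref{loglevel}}
Take $y_0=(24g)^{3/2}$ and $\bar c=\min(c_2,c_{5/2})$. The upper bound in
\eqref{main} is \eqref{key} with $q=2$ and $\rho=y$. On the event in
\eqref{level},
\[
\sum_xl_n^{5/2}(x)\ge L^{1/2}\sum_{x:\ l_n(x)>L}l_n^2(x)>nyL^{1/2}=n\rho^{3/2},
\quad\text{with}\quad\rho=(y^2L)^{1/3}\ge24g.
\]
Thus \eqref{level} follows from \eqref{key} with $q=5/2$. The choice
$L=\log(n)^\chi$, which is at least $1$ since $n>2y\ge4$, gives
\eqref{loglevel}.\qed

\begin{remark}
With any $q\in(2,3)$ and $\rho^{q-1}=yL^{q-2}$, the power of $L$ becomes
$\frac{2(q-2)}{3(q-1)}$, which tends to $1/3$ as $q\to3$. Hence
\eqref{loglevel} holds for every $\epsilon<\chi/3$, once $n$ is large.
\end{remark}

\subsection{Proof of the Lower Bound in \eqref{main}}
We use the usual localization strategy, as in \cite{ACb,A06}. Let
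$\RR_n=\{x:\ l_n(x)>0\}$. By the Cauchy--Schwarz inequality,
$n^2\le|\RR_n|\,\Sigma_n^2$. So, with $r=(n/y)^{1/3}$,
\[
P_0\left(\Sigma_n^2>ny\right)\ge P_0\left(|\RR_n|<r^3\right).
\]
If $r\ge4$, the last probability is at least $\exp(-4\pi^2n/r^2)$ by
Lemma~\ref{lem-box}. If $r<4$, we let the walk go back and forth along one
edge. Then $|\RR_n|=2<n/y=r^3$, and this has probability at least
$6^{-n}\ge\exp(-4\pi^2n/r^2)$, because $\log6<\pi^2/4$. Since
$n/r^2=y^{2/3}n^{1/3}$, the lower bound holds with $\underline c=4\pi^2$.\qed

\section{Application of Section~\ref{sec-main} to a confined walk}
\label{sec-range}
We prove Proposition~\ref{prop-range}. Let $n$ be large, and set
$v=|\mathcal B(r_n)|\le27r_n^3$ and $y=\lambda n/v$. Since $r_n^3/n$ is
bounded, we can fix $\lambda$ so large that $y\ge y_0$ and
$\bar c\lambda^{2/3}/9\ge4\pi^2+1$. Also, $n>2y$ because $v\to\infty$. By
\eqref{main} and Lemma~\ref{lem-box},
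\[
P_0\left(\Sigma_n^2>\frac{\lambda n^2}{v}\ \Big|\ \sigma(r_n)>n\right)\le
\exp\left(-\bar c\lambda^{2/3}\frac{n}{v^{2/3}}+4\pi^2\frac{n}{r_n^2}\right)
\le e^{-n/r_n^2}\longrightarrow0.
\]
Let $\D=\{x:\ l_n(x)>\delta_0n/v\}$. On $\{\sigma(r_n)>n\}$, the sites outside
$\D$ receive at most $\delta_0n$ visits in all. The Cauchy--Schwarz inequality
then gives $(1-\delta_0)^2n^2\le|\D|\,\Sigma_n^2$. If moreover
$\Sigma_n^2\le\lambda n^2/v$, we get $|\D|\ge\epsilon_0v$ with
$\epsilon_0=(1-\delta_0)^2/\lambda$.\qed

\section{Appendix}
The following estimate is classical, and we include its proof for
completeness. For $r\ge4$, let $Q(r)=\{x:\ \|x\|<\lfloor r/2\rfloor\}$. This
cube has fewer than $r^3$ sites, and lies in $\mathcal B(r)$.

\begin{lemma}\label{lem-box}
For all $r\ge4$ and $n\ge1$,
\[
P_0\left(S_0,\dots,S_n\in Q(r)\right)\ge\exp\left(-4\pi^2n/r^2\right).
\]
\end{lemma}

\begin{proof}
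Let $\theta=\pi/(2\lfloor r/2\rfloor)$, so that $\theta\le\min(\pi/4,2\pi/r)$,
and let $\varphi(x)=\prod_{i=1}^3\cos(\theta x_i)$. Then
$E_x[\varphi(S_1)]=\cos(\theta)\varphi(x)$, so
$\cos(\theta)^{-k}\varphi(S_k)$ is a martingale. It vanishes at the exit time
$\sigma$ from $Q(r)$. Stopping at $n\wedge\sigma$ and using $\varphi\le1$, we
get $1\le\cos(\theta)^{-n}P_0(\sigma>n)$. Finally,
$\cos(\theta)\ge e^{-\theta^2}$, since $\tan u\le2u$ on $[0,\pi/4]$.
\end{proof}

\end{document}
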